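\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage[authoryear,round]{natbib}
\usepackage{amsmath,amsthm,amssymb,booktabs}
\usepackage[colorlinks=true,citecolor=blue,linkcolor=red]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\newtheorem{observation}{Observation}

\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\OPT}{\mathrm{OPT}}
\newcommand{\ALG}{\mathrm{ALG}}

\title{A Short Proof of the Trading Prophet Inequalities}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
In the trading prophet problem, a trader who can store one item buys and sells it along a sequence of $n$ random prices, and is compared with a prophet who sees the whole sequence. Correa, Cristi, D\"utting, Hajiaghayi, Olkowski, and Schewior proved that a single threshold earns $1/2$ of the prophet's expected profit for i.i.d.\ prices. For independent prices in random order they proved the guarantees $1/16$ and $1/2-O(1/n)$.

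We derive all three results from one identity, in a few lines each. The proof improves $1/16$ to $1/4$, with a threshold that is simply a median. Two further short arguments, which the main proof does not need, raise the constant to $1/3$. This matches the known impossibility result for arbitrary online algorithms.
\end{abstract}

\section{Introduction}

Picture a piano dealer whose showroom fits one instrument. Every morning she is quoted a price, at which she may fill the showroom if it is empty or clear it if it is full. The easiest rule she could follow is to fix a number once, buy below it, and sell above it. How much does she lose against a rival who knows all future quotes?

\citet{CCDHOS23} showed that she loses only a constant factor when the quotes are independent and arrive in random order. Their analysis of identically distributed quotes is short, but the general case takes much more work. The purpose of this paper is to show that the general case is hardly more difficult than the special one.

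\subsection{The Basic Trading Prophet Problem}

Prices are drawn independently from known distributions $F_1,\dots,F_n$ and revealed one at a time in uniformly random order. An online algorithm is an \emph{$\alpha$-approximation} if its expected profit is at least $\alpha$ times the expected profit of the best trades in hindsight. We study \emph{threshold algorithms}, which follow the dealer's rule with a threshold $T$ chosen before the first price appears.

\subsection{Results for the Basic Trading Prophet Problem}

Theorems~\ref{thm:iid}, \ref{thm:const}, and~\ref{thm:large} below imply the theorems with the same numbers in the arXiv version of \citet{CCDHOS23}, to which all our comparisons refer. Table~\ref{tab:results} lists the constants. No result of that paper is used in our proofs.

\medskip
\noindent\textbf{Main Result 1.} For i.i.d.\ prices, the median is a threshold that gives a $1/2$-approximation.

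\medskip
\noindent\textbf{Main Result 2.} For prices in random order, an explicit threshold gives a $1/4$-approximation. It is the median of the mixture distribution if $n\ge3$, and the median of $F_1$ or of $F_2$ if $n=2$.

\medskip
\noindent\textbf{Main Result 3.} For prices in random order, the median of the mixture distribution gives a $\big(\frac12-\frac1{2(n-1)}\big)$-approximation.

\begin{table}[t]
\centering
\begin{tabular}{lcccc}
\toprule
 & Correa et al. & Sections~\ref{sec:iid}--\ref{sec:random} & Section~\ref{sec:ext} & best possible\\
\midrule
i.i.d. & $1/2$ & $1/2$ & & $1/2$\\[2pt]
random order, all $n$ & $1/16$ & $1/4$ & $1/3$ & $1/3$\\[2pt]
random order, large $n$ & $\frac12-O(\frac1n)$ & $\frac12-\frac1{2(n-1)}$ & $\frac12-\frac1{2n}$ & at most $1/2$\\
\bottomrule
\end{tabular}
\caption{Guarantees of threshold algorithms. The upper bounds in the last column hold for all online algorithms and are due to \citet{CCDHOS23}.}
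\label{tab:results}
\end{table}

\paragraph{The argument.}
Let $X$ and $Y$ be consecutive prices. Per period, the prophet earns at most $\E|X-T|$. The algorithm earns exactly the part of this expectation on which $X$ and $Y$ lie on opposite sides of $T$. So it is enough that, whatever $X$ is, $Y$ has a good chance of landing on the other side. At the median of the mixture, an expected $n/2$ prices lie on each side. Revealing $X$ uses up at most one of them, so this chance is at least $(n/2-1)/(n-1)$, which is at least $1/4$ for $n\ge3$. For $n=2$ we use the fact that a median minimizes the mean absolute deviation.

\paragraph{Comparison with the original proof.}
The reduction to two consecutive prices, the bound $\E|X-T|$ in the i.i.d.\ case, and the candidate thresholds all come from \citet{CCDHOS23}, and our i.i.d.\ proof is a condensed form of theirs. The difference lies in the treatment of the dependence between $X$ and $Y$, which they remove in two separate ways. For $1/16$, they split the distributions into two halves and apply a lemma on two medians, proved by a long calculation over nine regions of the plane. For $1/2-O(1/n)$, they compare sampling with and without replacement and bound the diagonal terms. We keep the dependence and condition on the first price. The splitting and the comparison then disappear, and the lemma on two medians becomes the two displays of Section~\ref{sec:const}.

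\subsection{Extensions}

Section~\ref{sec:ext} closes the gap between $1/4$ and the upper bound of $1/3$. A threshold sampled from the mixture gives a $\frac{n-1}{2n}$-approximation, which settles $n\ge3$. For $n=2$, the best of three quantiles gives $1/3$. To our knowledge, the optimal constant for random order had not been determined before.

\subsection{Further Related Work}

The closest later work is by \citet{RCV25}, who treat several stocks under matroid constraints. They simplify the i.i.d.\ analysis by regarding a held item as sold and bought back in every period, and we use this device in Observation~\ref{obs:increments}. Their threshold is the mean. For one stock in random order they obtain $1/2-2/n$ by comparing sampling with and without replacement, a bound that is vacuous for $n\le4$. \citet{ABLV26} obtain a tight $1/3$ in a different model, where the order is fixed and known, both players start with an item, and the threshold changes over time. \citet{AGWZ26} and \citet{CHWY26} study models in which buying and selling opportunities differ.

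Threshold rules for the classic prophet inequality of \citet{KS77} go back to \citet{SC84}. In bilateral trade, \citet{McAfee08} showed that the median price obtains half of the gains from trade for identical distributions. Our identity is a form of the familiar division of these gains into buyer and seller surplus. \citet{BCC25} obtain $1/2$ for two traders with a common mean, either of whom may sell. Samples have served as thresholds or prices in \citet{RWW20}, in \citet{KPV22}, and, for i.i.d.\ trading, in \citet{CCDHOS23}. The variational property of quantiles that we use is classical; see \citet{KB78}.

\section{Model}\label{sec:model}

Let $n\ge2$, let $X_i\sim F_i$ for $1\le i\le n$ be independent prices with finite means, and let $\sigma$ be an independent uniformly random permutation. The price in period $t$ is $P_t=X_{\sigma(t)}$. The trader starts without the item, holds at most one copy, and sells it in period $n$ if she still has it. Her profit is her revenue from sales minus her cost of purchases, and $\OPT$ is the largest profit in hindsight.

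In each period $t<n$, the algorithm $\ALG_T$ buys if it has no item and $P_t<T$, and sells if it has the item and $P_t\ge T$. We also write $\ALG_T$ for its profit. The \emph{mixture distribution} is $F=\frac1n\sum_iF_i$, and $z_+=\max\{z,0\}$. Like \citet{CCDHOS23}, we take the distribution functions $F_i$ to be continuous. Appendix~\ref{app:ties} explains why the proofs also cover atoms.

Throughout, $(X,Y)=(P_1,P_2)$. As the order is uniform, the pair $(Y,X)$ and all pairs $(P_t,P_{t+1})$ have the same distribution as $(X,Y)$.

\begin{observation}\label{obs:increments}
$\E(\OPT)=(n-1)\,\E\big((Y-X)_+\big)$ and $\E(\ALG_T)=(n-1)\,\E\big((Y-X)\one_{X<T}\big)$.
\end{observation}

\begin{proof}
Let $h_t\in\{0,1\}$ indicate that the item is held after period $t$, so $h_0=h_n=0$. The profit is
\begin{equation}\label{eq:profit}
\sum_{t=1}^n(h_{t-1}-h_t)P_t=\sum_{t=1}^{n-1}h_t\,(P_{t+1}-P_t).
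\end{equation}
Any choice of $h_1,\dots,h_{n-1}$ is feasible, so the prophet takes $h_t=\one_{P_t<P_{t+1}}$. The algorithm has $h_t=\one_{P_t<T}$. Now take expectations.
\end{proof}

\section{I.I.D.\ Prices}\label{sec:iid}

\begin{theorem}\label{thm:iid}
For i.i.d.\ prices with median $T$, we have $\E(\ALG_T)\ge\frac12\,\E(\OPT)$.
\end{theorem}

The proof rests on the following lemma, which does not require identical distributions. Let $D_T$ be the event that exactly one of $X$ and $Y$ is below $T$.

\begin{lemma}\label{lem:key}
For all $F_1,\dots,F_n$ and every $T\in\R$,
\[
\E(\OPT)\le(n-1)\,\E|X-T|
\qquad\text{and}\qquad
\E(\ALG_T)=(n-1)\,\E\big(|X-T|\,\one_{D_T}\big).
\]
\end{lemma}

\begin{proof}
We apply Observation~\ref{obs:increments}. The first claim follows from $(Y-X)_+\le(Y-T)_++(T-X)_+$, since $Y$ is distributed as $X$. For the second, write $Y-X=(Y-T)-(X-T)$ and exchange $X$ and $Y$ in the first term:
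\[
\E\big((Y-X)\one_{X<T}\big)=\E\big((X-T)(\one_{Y<T}-\one_{X<T})\big).
\]
The difference of indicators vanishes outside $D_T$. On $D_T$ it is $+1$ if $X\ge T$ and $-1$ if $X<T$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:iid}]
Here $Y$ is independent of $X$, so $\PP(D_T\mid X)=1/2$. Apply Lemma~\ref{lem:key}.
\end{proof}

\begin{proposition}[\citealp{CCDHOS23}]\label{prop:iid}
For every $n\ge2$ and $\alpha>1/2$, no online algorithm is an $\alpha$-approximation on all i.i.d.\ instances with $n$ prices.
\end{proposition}

For completeness, Appendix~\ref{app:lower} gives a proof.

\section{Non-I.I.D.\ Prices, Random Order}\label{sec:random}

We now allow the distributions to differ.

\begin{theorem}\label{thm:const}
There is a threshold $T$ with $\E(\ALG_T)\ge\frac14\,\E(\OPT)$. One can take the median of $F$ if $n\ge3$, and the better of the medians of $F_1$ and $F_2$ if $n=2$.
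\end{theorem}

\begin{proposition}[\citealp{CCDHOS23}]\label{prop:random}
For every $\alpha>1/3$, no online algorithm is an $\alpha$-approximation on all instances with $n=2$.
\end{proposition}

\begin{theorem}\label{thm:large}
If $T$ is the median of $F$, then $\E(\ALG_T)\ge\frac{n-2}{2(n-1)}\,\E(\OPT)$.
\end{theorem}

Finding the threshold of Theorem~\ref{thm:const} takes at most two medians and two evaluations of the formula in Observation~\ref{obs:increments}, so it can be computed in polynomial time. The two theorems also give a threshold with $\E(\OPT)\le2(1+3/n)\,\E(\ALG_T)$ for every $n$: use Theorem~\ref{thm:large} for $n\ge3$ and Theorem~\ref{thm:const} for $n=2$. This is the form in which \citet{CCDHOS23} state their asymptotic bound, there with an unspecified constant in place of $3$.

We prove Theorem~\ref{thm:large} first. Proposition~\ref{prop:random} is proved in Appendix~\ref{app:lower}.

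\subsection{Proof of Theorem~\ref{thm:large}}

Condition on $\sigma(1)=i$ and on the value of $X$. Then $Y$ is a draw from $F_j$ for a uniformly random $j\ne i$. By the choice of $T$ we have $\sum_jF_j(T)=\sum_j(1-F_j(T))=n/2$, and leaving out $j=i$ lowers either sum by at most $1$. Hence both $\{Y<T\}$ and $\{Y\ge T\}$ have conditional probability at least $(n/2-1)/(n-1)$. Given $X$, the event $D_T$ is one of these two, so
\[
\PP(D_T\mid X)\ge\frac{n-2}{2(n-1)}.
\]
Lemma~\ref{lem:key} completes the proof.\qed

\subsection{Proof of Theorem~\ref{thm:const}}\label{sec:const}

For $n\ge3$, Theorem~\ref{thm:large} already gives $1/4$. For $n=2$, let $M_i$ be the median of $F_i$. Lemma~\ref{lem:key} reads $\E(\ALG_T)=\frac12\E\big((|X_1-T|+|X_2-T|)\one_{D_T}\big)$. Since $\PP(D_{M_2}\mid X_1)=\PP(D_{M_1}\mid X_2)=1/2$, keeping just one of the two terms gives
\[
\E(\ALG_{M_2})\ge\tfrac14\,\E|X_1-M_2|
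\qquad\text{and}\qquad
\E(\ALG_{M_1})\ge\tfrac14\,\E|X_2-M_1|\ge\tfrac14\,\E|X_2-M_2|.
\]
The last step holds because $m\mapsto\E|X_2-m|$, whose derivative is $2F_2(m)-1$, is minimized at $M_2$. Adding the two bounds and using Lemma~\ref{lem:key} with $T=M_2$, we get
\[
\E(\ALG_{M_1})+\E(\ALG_{M_2})\ge\tfrac12\,\E|X-M_2|\ge\tfrac12\,\E(\OPT).
\]
So one of the two medians is a $1/4$-approximation.\qed

\section{Extensions}\label{sec:ext}

The proof of the three main results is now complete. This section goes further and shows that a single threshold matches Proposition~\ref{prop:random}.

\begin{theorem}\label{thm:third}
For every $n\ge2$ and all $F_1,\dots,F_n$, there is a threshold $T$ with $\E(\ALG_T)\ge\frac13\,\E(\OPT)$.
\end{theorem}

For $n\ge3$ this follows from Lemma~\ref{lem:sample}, because $\frac{n-1}{2n}\ge\frac13$ and some fixed threshold does at least as well as a random one. For $n=2$ it follows from Lemma~\ref{lem:three}.

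\subsection{A Sampled Threshold}

\begin{lemma}\label{lem:sample}
If $T\sim F$ is independent of the prices and their order, then $\E(\ALG_T)\ge\frac{n-1}{2n}\,\E(\OPT)$.
\end{lemma}

\begin{proof}
Exchanging $X$ and $Y$ shows that $\E\big((Y-X)\one_{X<T}\one_{Y<T}\big)=0$. Since $(Y-X)_+=\int\one_{X<z<Y}\,dz$, Observation~\ref{obs:increments} gives
\[
\frac{\E(\OPT)}{n-1}=\int\PP(X<z<Y)\,dz,
\qquad
\frac{\E(\ALG_T)}{n-1}=\int\big(\PP(X<T<z<Y)+\PP(X<z<T<Y)\big)\,dz.
\]
We compare the integrands. Fix $z$ and put $p_i=F_i(z)$ and $q_i=1-p_i$, so that
\[
n(n-1)\,\PP(X<z<Y)=\sum_{i\ne j}p_iq_j.
\]
Generate $T$ as $S_k$, where $k$ is uniform and the $S_k\sim F_k$ are fresh independent draws. For all $i$ and $k$ we have $\PP(X_i<S_k<z)+\PP(X_k<S_i<z)=p_ip_k$. Discarding the terms with $k=j$ and then symmetrizing in $i$ and $k$ yields
\[
n^2(n-1)\,\PP(X<T<z<Y)\ge\sum_jq_j\sum_{i,k\ne j}\PP(X_i<S_k<z)=\frac12\sum_{i\ne j}p_iq_j\sum_{k\ne j}p_k.
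\]
The mirror image of this argument yields
\[
n^2(n-1)\,\PP(X<z<T<Y)\ge\frac12\sum_{i\ne j}p_iq_j\sum_{k\ne i}q_k.
\]
Now $\sum_{k\ne j}p_k+\sum_{k\ne i}q_k=n-1+p_i-p_j$ and $p_iq_j-p_jq_i=p_i-p_j$. So the two right-hand sides add up to
\[
\frac{n-1}2\sum_{i\ne j}p_iq_j+\frac12\sum_{i<j}(p_i-p_j)^2\ \ge\ \frac{n-1}2\cdot n(n-1)\,\PP(X<z<Y).
\]
Divide by $n^2(n-1)$ and integrate over $z$.
\end{proof}

\subsection{Three Quantiles for Two Periods}

\begin{lemma}\label{lem:three}
If $n=2$, there are thresholds $T_0,T_1,T_2$ with $\sum_{k=0}^2\E(\ALG_{T_k})\ge\E(\OPT)$.
\end{lemma}

\begin{proof}
For $s\in[0,1]$ define
\[
L_i(s,T)=(1-s)\,\E\big((T-X_i)_+\big)+s\,\E\big((X_i-T)_+\big)\ge0.
\]
Its derivative in $T$ is $F_i(T)-s$, so $L_i(s,\cdot)$ is minimized at any $s$-quantile of $F_i$. By Lemma~\ref{lem:key} and the independence of $X_1$ and $X_2$,
\[
2\,\E(\ALG_T)=L_1(F_2(T),T)+L_2(F_1(T),T).
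\]
Let $T_0$ be the median of $F$ and put $s_i=F_i(T_0)$, so that $s_1+s_2=1$. Choose $T_1$ with $F_2(T_1)=s_1$ and $T_2$ with $F_1(T_2)=s_2$. As $T_0$ is an $s_i$-quantile of $F_i$,
\begin{align*}
2\,\E(\ALG_{T_0})&=L_1(s_2,T_0)+L_2(s_1,T_0),\\
2\,\E(\ALG_{T_1})&\ge L_1(s_1,T_1)\ge L_1(s_1,T_0),\\
2\,\E(\ALG_{T_2})&\ge L_2(s_2,T_2)\ge L_2(s_2,T_0).
\end{align*}
(If $s_i\in\{0,1\}$, the required $T_i$ may not exist. But then $L_i(s_i,T_0)=0$, and any $T_i$ satisfies the outer inequality.) Since $L_i(s_1,T_0)+L_i(s_2,T_0)=\E|X_i-T_0|$, the right-hand sides add up to $2\,\E|X-T_0|$. By Lemma~\ref{lem:key}, this is at least $2\,\E(\OPT)$.
\end{proof}

\begin{thebibliography}{99}

\bibitem[Aggarwal et~al.(2026)]{AGWZ26}
Gagan Aggarwal, Anupam Gupta, Yifan Wang, and Mingfei Zhao.
Asymmetric trading prophets. arXiv:2607.01516, 2026.

\bibitem[Azar et~al.(2026)]{ABLV26}
Yossi Azar, Niv Buchbinder, Roie Levin, and Or Vardi.
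Trading prophets with initial capital.
In \emph{SIAM Symposium on Simplicity in Algorithms (SOSA)}, pages 81--90, 2026.

\bibitem[Bachoc et~al.(2025)]{BCC25}
Fran\c{c}ois Bachoc, Tommaso Cesari, and Roberto Colomboni.
A tight regret analysis of non-parametric repeated contextual brokerage. arXiv:2503.02646, 2025.

\bibitem[Chen et~al.(2026)]{CHWY26}
Xujin Chen, Xiaodong Hu, Changjun Wang, and Qingjie Ye.
Optimal prophet inequalities for gain from trade. arXiv:2609.30742, 2026.

\bibitem[Correa et~al.(2023)]{CCDHOS23}
Jos\'e Correa, Andr\'es Cristi, Paul D\"utting, MohammadTaghi Hajiaghayi, Jan Olkowski, and Kevin Schewior.
Trading prophets.
In \emph{ACM Conference on Economics and Computation (EC)}, 2023. arXiv:2305.15566.
Journal version in \emph{Operations Research}, 2026, doi:10.1287/opre.2023.0593.

\bibitem[Kang et~al.(2022)]{KPV22}
Zi Yang Kang, Francisco Pernice, and Jan Vondr\'ak.
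Fixed-price approximations in bilateral trade.
In \emph{ACM-SIAM Symposium on Discrete Algorithms (SODA)}, 2022. arXiv:2107.14327.

\bibitem[Koenker and Bassett(1978)]{KB78}
Roger Koenker and Gilbert Bassett.
Regression quantiles. \emph{Econometrica}, 46:33--50, 1978.

\bibitem[Krengel and Sucheston(1977)]{KS77}
Ulrich Krengel and Louis Sucheston.
Semiamarts and finite values. \emph{Bulletin of the American Mathematical Society}, 83:745--747, 1977.

\bibitem[McAfee(2008)]{McAfee08}
R.~Preston McAfee.
The gains from trade under fixed price mechanisms. \emph{Applied Economics Research Bulletin}, 1:1--10, 2008.

\bibitem[Rajput et~al.(2025)]{RCV25}
Surbhi Rajput, Ashish Chiplunkar, and Rohit Vaish.
Trading prophets: How to trade multiple stocks optimally. arXiv:2504.12823, 2025.

\bibitem[Rubinstein et~al.(2020)]{RWW20}
Aviad Rubinstein, Jack~Z. Wang, and S.~Matthew Weinberg.
Optimal single-choice prophet inequalities from samples.
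In \emph{Innovations in Theoretical Computer Science Conference (ITCS)}, pages 60:1--60:10, 2020.

\bibitem[Samuel-Cahn(1984)]{SC84}
Ester Samuel-Cahn.
Comparison of threshold stop rules and maximum for independent nonnegative random variables.
\emph{Annals of Probability}, 12:1213--1216, 1984.

\end{thebibliography}

\appendix

\section{Omitted Proofs and Additional Material}

\subsection{Proofs of Propositions~\ref{prop:iid} and~\ref{prop:random}}\label{app:lower}

The instances are those of \citet{CCDHOS23}, and the bound on online algorithms follows \citet{RCV25} and \citet{ABLV26}. Let $\mu_i=\E(X_i)$, and reveal $\sigma$ to the algorithm, which can only help it. Given $\sigma$, the price $P_{t+1}$ is independent of $(h_t,P_t)$. So by~\eqref{eq:profit}, every online algorithm satisfies
\begin{equation}\label{eq:online}
\E(\ALG)=\sum_{t=1}^{n-1}\E\big(h_t(\mu_{\sigma(t+1)}-P_t)\big)\le(n-1)\,\E\big((\mu_{\sigma(2)}-X)_+\big).
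\end{equation}

For Proposition~\ref{prop:iid}, let each price be $0$, $1$, or $2$ with probabilities $\varepsilon$, $1-2\varepsilon$, and $\varepsilon$. Then $\E(\ALG)\le(n-1)\varepsilon$, whereas $\E(\OPT)=2(n-1)\varepsilon(1-\varepsilon)$. Let $\varepsilon\to0$.

For Proposition~\ref{prop:random}, let $M>0$ and $\rho=M/(M+2)$. Let $X_1$ be $M+2$ with probability $\rho$ and $0$ otherwise. Let $X_2$ be $M$ with probability $\rho$ and $2M+2$ otherwise. Then $\mu_1=M$ and $\mu_2=M+2$, and~\eqref{eq:online} gives $\E(\ALG)\le\frac12(M+2)(1-\rho)=1$. On the other hand,
\[
\E(\OPT)=\tfrac12\,\E|X_1-X_2|\ge\tfrac12\big(2\rho^2+2M\rho(1-\rho)\big)=3\rho^2.
\]
Let $M\to\infty$.

Adding independent uniform noise from $[0,\delta]$ to each price makes both instances continuous. It changes $\E(\OPT)$ and the right-hand side of~\eqref{eq:online} by at most $n\delta$.\qed

\subsection{Distributions with Atoms}\label{app:ties}

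We use standard random tie-breaking. Give every price and every sample an independent uniform label in $[0,1]$, and give each fixed threshold $T$ a label $\theta\in[0,1]$. Comparisons with a threshold are lexicographic, while arithmetic ignores the labels. Thus $F_i(T)$ stands for $\PP(X_i<T)+\theta\,\PP(X_i=T)$, with the comparisons in this expression taken numerically.

With this convention, each $F_i$ and the mixture $F$ attain every value in $(0,1)$, and ties have probability zero. A price classified as below $T$ is numerically at most $T$, and any other price is at least $T$. If $F_i(T)=s$, then $T$ is an $s$-quantile in the usual sense, so it still minimizes the convex function $L_i(s,\cdot)$, which for $s=1/2$ is half the mean absolute deviation. In Lemma~\ref{lem:sample} we may ignore the countably many $z$ that are atoms. These are the only facts for which we used continuity, so all the proofs carry over.

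Finally, the formula for $\E(\ALG_T)$ in Observation~\ref{obs:increments} is affine in $\theta$. Hence one of the two deterministic rules, buying strictly below $T$ or buying at or below $T$, does at least as well as the randomized one.

\end{document}
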